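\documentclass[preprint,amssymb,aps,prd]{revtex4-1}
\usepackage{amsmath}
\usepackage{hyperref}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\X}{\mathbf X}

\begin{document}
\title{Closed Timelike Curves from the Collapse of Vacuum Gravitational Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that gravitational waves alone can form a time machine. The initial data are smooth solutions of the vacuum constraints on $\mathbb R^3$. They are flat near the origin, exactly Schwarzschild near infinity, and free of trapped and anti-trapped surfaces. At fixed mass they can be taken arbitrarily close to flat data in $C^m$, for any given $m$. A compact part of the data evolves into a Cauchy horizon ruled by closed null geodesics of any prescribed positive boost, and the maximal development has a smooth vacuum extension with closed timelike curves. The curved cores of Ori and of Xavier also arise from asymptotically flat vacuum data, near their closed null geodesic, when its tidal field is small. The zero-boost limit of Xavier's core cannot arise from any partial Cauchy surface.
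\end{abstract}

\maketitle

\section{Introduction}

Einstein's equations restrict the metric locally and leave the global order of events open. Some of their solutions contain closed timelike curves (CTCs) and are known as \textit{time machines}. The physical question is whether such curves can form from an ordinary initial state.

The classical examples do not answer it. The solutions of G\"odel and Gott are not asymptotically flat~\cite{Godel,Gott}, and traversable wormholes need negative energy~\cite{MTY}. The extended Kerr solution has CTCs, but they lie well beyond its Cauchy horizon, which contains no closed causal curve. For this reason Ori does not count it as a time-machine model~\cite{Ori07}.

The closest earlier models are Ori's own. In Ref.~\cite{Ori05} he placed a vacuum pp-wave core inside an envelope that obeys the energy conditions but is made of no known matter. In Ref.~\cite{Ori07} he used a pseudo-Schwarzschild core, an envelope of dust and a Schwarzschild exterior, on an initial surface $\mathbb R^3$. Both papers single out pure vacuum as the most elementary choice of matter content, and both need matter in the envelope. Xavier~\cite{Xavier} recently proposed a vacuum core driven by a traveling wave, with a degenerate limit in which the closed null geodesic has zero boost. That paper leaves open both the source outside the core and the matching to an asymptotically flat region.

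Any such model must respect the theorems of Tipler and Hawking~\cite{Tipler,Hawking}. In particular, the weak energy condition forbids a compactly generated Cauchy horizon above a noncompact initial surface. Ori's models have a different property, which he calls \emph{compact construction}: a closed null geodesic lies on the future Cauchy horizon of a compact piece of the initial surface. We use the same criterion. It is known that vacuum data without trapped surfaces can evolve into trapped surfaces and black holes~\cite{Chr,LiYu,LiMei,KU,CK}. We know of no earlier proof that they can evolve into a compactly constructed time machine.

In this work we give such a proof. We find an exact imploding wave that has a Minkowski region in its past and a piece of Misner space in its future. We then embed the relevant part of it in asymptotically flat vacuum data (Theorem~1). Compared with Refs.~\cite{Ori05,Ori07,Xavier}, no matter is present anywhere, and the core is absent from the initial data: it is produced by the evolution of a dispersed, untrapped field. We also obtain curved cores (Theorem~2) and rule out the degenerate limit of Ref.~\cite{Xavier} (Proposition~3). The proofs are in Appendix~\ref{app}.

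\section{Model and exact solution}

We start from the boost-rotation symmetric line element~\cite{BS}
\begin{equation}\label{metric}
g=e^{2\lambda}(-d\tau^2+dr^2)+r^2e^{2\psi}d\phi^2+\tau^2e^{-2\psi}d\chi^2 ,
\end{equation}
where $\psi$ and $\lambda$ depend on $\tau>0$ and $r\ge0$. The angle $\phi$ has period $2\pi$, $\chi$ is real, and $\tau$ decreases toward the future. For $\psi=\lambda=0$ this is the wedge $X^0<-|X^3|$ of Minkowski space. Put
\[
a=\tau+r,\qquad b=\tau-r,\qquad R=\tau r .
\]
The vacuum equations are
\begin{gather}
\psi_{\tau\tau}+\frac{\psi_\tau}{\tau}=\psi_{rr}+\frac{\psi_r}{r},\label{wave}\\
a\lambda_a=b\psi_a+2R\psi_a^2,\qquad b\lambda_b=a\psi_b-2R\psi_b^2 .\label{lam}
\end{gather}
Our solution is
\begin{equation}\label{psi}
\psi=\frac1\pi\int_0^\pi w(\tau^2+r^2+2R\cos\theta)\,d\theta
-\mathbf 1_{b<0}\int_0^\infty\zeta(\tau^2+r^2-2R\cosh\theta)\,d\theta ,
\end{equation}
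with $\lambda$ fixed by Eq.~\eqref{lam} and by $\lambda=\psi$ on the axis. Here $\zeta(s)$ is a smooth step, equal to $0$ for $s\le3$ and to $1$ for $s\ge4$. The other profile is $w=w_0+\mu w_1$, where $\mu$ is a real parameter. The smooth functions $w_0$ and $w_1$ are supported in $[4,16]$ and $[1,16]$ respectively, and
\begin{equation}\label{w}
w_0(s)=\frac12\ln s-\int_0^4\frac{1-\zeta(\sigma)}{s-\sigma}\,d\sigma\quad\text{on }[5,9],
\qquad w_1=1\quad\text{on }[2,9].
\end{equation}

This spacetime is smooth and globally hyperbolic, with Cauchy surfaces $\mathbb R^3$. It is exactly Minkowskian for $b\ge4$, the region that the wave has not yet reached. In the \emph{core} $b<-\sqrt5$, $a<3$, the two integrals combine to give $\psi=\mu+\ln\tau$, and the metric becomes
\begin{equation}\label{misner}
g=-dt^2+\Big(\frac{\beta t}{2\pi}\Big)^2d\phi^2+dx^2+dy^2,\qquad t<0,\quad |x|+|t|<\ell .
\end{equation}
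The constants $\ell$ and $\beta$ are positive, and $\beta$ takes every positive value as $\mu$ varies. The wave has thus turned the ordinary circles around the axis into the contracting circles of Misner space~\cite{Misner}. Logarithmic behavior of this kind is known to give Cauchy horizons in polarized Gowdy spacetimes~\cite{CIM} and in plane-wave collisions~\cite{Yurtsever}. Here it occurs with a regular axis and with no identifications in the Minkowski region.

Measure lengths in the core in units of $\ell/5$, and set $T=-t^2/2$ and $z=\beta\phi/2\pi-\ln|t|$. Then Eq.~\eqref{misner} is the case $F=0$ of
\begin{equation}\label{core}
g_F=-2\,dT\,dz+\big[F(x,y,z)-2T\big]dz^2+dx^2+dy^2,\qquad z\sim z+\beta ,
\end{equation}
which is regular at $T=0$. For $F=0$ the $z$-circles are spacelike for $T<0$, null geodesics for $T=0$, and timelike for $T>0$. One future circuit of these geodesics multiplies the affine tangent by $e^\beta$, and we call $\beta$ the \emph{boost}. With $\rho^2=x^2+y^2$, the core contains the compact solid tori
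\[
S_0=\{T=-\tfrac12,\ \rho\le2\},\qquad S_1=\{T=-\tfrac12,\ \rho\le3\}.
\]
The domain of dependence $D^+(S_0)=\{-1\le t<0,\ \rho\le1+|t|\}$ reaches up to $T=0$.

The slices of the wave are not asymptotically flat, but only the causal past of $S_1$ is needed. Our main result is that the rest can be replaced without introducing matter. We write $(q,K)$ for the induced metric and extrinsic curvature, and $e$ for the Euclidean metric in coordinates $\X$.

\medskip\noindent\textbf{Theorem 1.} \textit{Fix $\beta>0$ and an integer $m\ge1$. There are constants $M,C>0$ such that, for every sufficiently large $N$, there are smooth vacuum data $(q,K)$ on $\Sigma=\mathbb R^3$ with the following properties.}
\begin{enumerate}
\item[(a)] \textit{They equal $(e,0)$ for $|\X|\le N-C$. They equal the Schwarzschild data $q=(1+M/2|\X|)^4e$, $K=0$ for $|\X|\ge64N$.}
\item[(b)] \textit{$\|q-e\|_{C^m}+\|K\|_{C^m}\le CN^{-1/2}$.}
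\item[(c)] \textit{Every closed surface in $\Sigma$ has a point where the outgoing null expansion is positive and the ingoing one is negative. Hence none is trapped, anti-trapped or marginally trapped.}
\item[(d)] \textit{The maximal globally hyperbolic development contains the region $D^+(S_0)$ of Eq.~\eqref{misner}, with $\ell$ independent of $N$. This region lies in the future domain of dependence of the ball $|\X|\le N+C$.}
\item[(e)] \textit{The development has a smooth vacuum extension containing the region $|T|<\frac12$, $\rho<1$ of Misner space. The circles at $T=0$ are closed null geodesics of boost $\beta$ in $H^+(S_0)\cap H^+(\Sigma)$, and those at $T>0$ are CTCs.}
\end{enumerate}

The proof follows the wave back to a time at which it is a weak shell of radius $N$ and bounded thickness. At that time the past of the core lies in a convex set. We cut the wave off outside this set, and restore the constraints by a correction that spreads only outward.

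An open piece of the horizon is determined by $S_0$, so singularities that form elsewhere cannot approach its closed generators. This is the \emph{causal protection} required in Ref.~\cite{Ori07}. As in Ref.~\cite{Ori05}, every smooth continuation of the metric through $T=0$ contains CTCs, because $g_{zz}=0$ and $\partial_Tg_{zz}<0$ there.

The core need not be flat. Let $\gamma$ be an embedded closed null geodesic of boost $\beta>0$. Parametrize it by $z\in\mathbb R/\beta\mathbb Z$ so that $-e^{-z}$ is affine. Call $\gamma$ \emph{nonrotating} if parallel transport around it acts trivially on the screen space $\dot\gamma^\perp/\dot\gamma$. Its \emph{tidal matrix} is $R_{zizj}(z)$ in a parallel orthonormal screen frame.

\medskip\noindent\textbf{Theorem 2.} \textit{For $\beta$, $m$ and $N$ as in Theorem~1, there are $\varepsilon>0$ and an integer $m'$ with the following property. Let $\gamma$ be a nonrotating closed null geodesic of boost $\beta$ in any smooth vacuum spacetime, with $\|R_{zizj}\|_{C^{m'}}<\varepsilon$. Then some neighborhood of $\gamma$, regarded as a spacetime, contains a compact acausal solid torus $S_0$ with $\gamma\subset H^+(S_0)$. After a constant rescaling, $D^+(S_0)$ is contained in the future development of smooth vacuum data on $\mathbb R^3$ that satisfy (b) and (c) and are Schwarzschild for $|\X|\ge64N$.}
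\medskip

This is the relation between data and closed null geodesic sought in Refs.~\cite{Ori05,Xavier}. The cores of those papers are pp-waves, and their tidal matrix is proportional to the transverse Hessian of the harmonic profile on the axis. Theorem~2 therefore gives them a vacuum exterior whenever the boost is positive and this Hessian is small. The higher-order terms of the profile are unrestricted. The theorem also applies to each horizon generator of the pseudo-Schwarzschild core~\cite{Ori07}, whose tidal matrix vanishes.

Finally, consider the vacuum metrics of Ref.~\cite{Xavier},
\begin{equation}\label{xav}
-2h(z,t)\,dt\,dz+\big[h(z,t)-f(x,y,z)\big]dz^2+dx^2+dy^2 ,
\end{equation}
with $h\ne0$ and $f$ periodic in $z$. For these the boost cannot be taken to zero.

\medskip\noindent\textbf{Proposition 3.} \textit{If the circle $t=x=y=0$ is a null geodesic of zero boost in a vacuum metric~\eqref{xav}, then it does not lie on the future Cauchy horizon of any closed acausal set.}
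\medskip

The degenerate geodesic of Ref.~\cite{Xavier} therefore does not mark an onset of chronology violation. Closed null geodesics are already present in its past.

\section{Conclusions}

The classical vacuum equations allow a compactly constructed time machine to form from asymptotically flat data on $\mathbb R^3$. The data can be untrapped and, at fixed mass, pointwise as weak as one wishes. Every positive boost occurs. No classical argument based only on these properties of the data can establish chronology protection. There is no conflict with Hawking's theorem, since we do not assert that the whole horizon $H^+(\Sigma)$ is compactly generated.

Several questions remain. The tori of constant $t$ and $\rho$ in the core have area proportional to $\rho|t|$ and are trapped for $\rho>|t|$. We therefore expect the time machine to lie inside a black hole, but we have not determined the global future or past of the data. Theorem~2 needs a small tidal field, and it does not assert the causal protection obtained for the flat core. Finally, the data are specially prepared. We make no claim of classical or quantum stability, and the result is compatible with strong cosmic censorship for generic data.

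\appendix
\section{Conventions and proofs}\label{app}

The signature is $(-,+,+,+)$, and $\eta$ is the Minkowski metric. Causal notation follows Ref.~\cite{HE}. Constants $C$ may depend on the profiles and on the number of derivatives, but not on $N$. We use the theorem that any globally hyperbolic vacuum development of an open subset of the data embeds in the maximal development~\cite{CBG}.

\subsection{The metric and its core}\label{A1}

For the metric~\eqref{metric}, the equations $R_{\phi\phi}=R_{\chi\chi}=0$ give Eq.~\eqref{wave}, and $R_{aa}=R_{bb}=0$ give Eq.~\eqref{lam}. The remaining equation follows from the contracted Bianchi identity, since $d(\tau r)\neq0$.

Put $Y=(\tau^2+r^2)/2$. Away from $b=0$, Eq.~\eqref{wave} is the cylindrical wave equation $\psi_{RR}+\psi_R/R-\psi_{YY}=0$, and Eq.~\eqref{psi} combines its two classical integral solutions. Indeed, this operator maps a function $U(Y+R\cos\theta)$ to $R^{-1}\partial_\theta(U'\sin\theta)$, and $U(Y-R\cosh\theta)$ to $-R^{-1}\partial_\theta(U'\sinh\theta)$. Both expressions integrate to zero.

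The second integral in Eq.~\eqref{psi} vanishes for $b^2\le3$, so $\psi$ is smooth. Near $b=0$ it is a smooth function of $a^2$ and $b^2$, so $\psi_b/b$ is smooth. Equation~\eqref{lam} thus defines a smooth one-form. Writing Eq.~\eqref{wave} as $4R\psi_{ab}=b\psi_a-a\psi_b$, one finds
\[
\partial_b\lambda_a=\partial_a\lambda_b=\frac{a\psi_a-b\psi_b}{4R}-\psi_a\psi_b ,
\]
so $\lambda$ exists. Near the axis $\psi$ and $\lambda$ are even in $r$. On the axis Eq.~\eqref{lam} gives $d\lambda=d\psi$, and the choice $\lambda=\psi$ makes $g$ smooth there. Both functions vanish for $b\ge4$ and for $a\le1$. Along a causal curve $|dr|\le|d\tau|$, so $r$, and then $\chi$, stay bounded on compact intervals of $\tau$. The level sets of $\tau$ are therefore Cauchy surfaces.

In the core the argument of $w$ ranges over $[b^2,a^2]\subset(5,9)$, and $r>\tau$. The mean over $\theta$ of $\frac12\ln s$ is $\ln r$. The mean of $(s-\sigma)^{-1}$ is $[(a^2-\sigma)(b^2-\sigma)]^{-1/2}$. The substitution $\sigma=2Y-2R\cosh\theta$ produces the same kernel in the second integral, so the terms containing $\zeta$ cancel:
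\[
\psi=\mu+\ln r-\int_0^{b^2}\frac{d\sigma}{\sqrt{(a^2-\sigma)(b^2-\sigma)}}
=\mu+\ln r-\ln\frac r\tau=\mu+\ln\tau .
\]
Equation~\eqref{lam} now reads $a\lambda_a=b\lambda_b=\frac12$, whence $e^{2\lambda}=\ell^2(r^2-\tau^2)$ for a constant $\ell>0$. The coordinates
\[
t=-\ell R,\qquad x=\ell\big(Y-\tfrac72\big),\qquad y=e^{-\mu}\chi
\]
give Eq.~\eqref{misner}, with $\beta=2\pi e^\mu/\ell$.

It remains to find how $\ell$ depends on $\mu$. For $a^2<3$ the function $\psi$ is smooth up to $\tau=0$, where it equals $\mu w_1(r^2)$. On $\tau=0$ we have $R=0$ and $b=-a$, so Eq.~\eqref{lam} gives $\lambda=-\psi$. Thus $\lambda=-\mu$ at $\tau=0$, $2<r^2<3$. In the connected region $b<-\sqrt2$, $a<3$, the function $\psi-\mu$ is independent of $\mu$. So are $d\lambda$ and, consequently, $\lambda+\mu$. Hence $\ell=\ell_0e^{-\mu}$ with $\ell_0$ independent of $\mu$, and
\[
\beta=2\pi e^{2\mu}/\ell_0 .
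\]
From now on $\mu$ is fixed by the prescribed value of $\beta$.

\subsection{The past of the core}\label{A2}

For $a>6$ and $|b|\le5$, Eq.~\eqref{psi} can be written as
\[
\psi=\frac2\pi\int_0^\infty\frac{w(b^2+\sigma^2)\,d\sigma}{\sqrt{a^2-b^2-\sigma^2}}
-2\cdot\mathbf 1_{b<0}\int_0^\infty\frac{\zeta(b^2-\sigma^2)\,d\sigma}{\sqrt{a^2-b^2+\sigma^2}} .
\]
Both integrands have bounded support. So $a\psi$ is smooth in $(1/a,b)$ up to $1/a=0$, and it is even in $b$ near $b=0$. Integrating $\lambda_b$ from $b=4$ shows that $\lambda$ is also smooth in $(1/a,b)$. Let $\lambda_\infty(b)$ be its value at $1/a=0$.

Define $\bar b(b)$ by $d\bar b/db=e^{2\lambda_\infty}$, with $\bar b=b$ for $b\ge4$. Put $\bar\tau=(a+\bar b)/2$, $\bar r=(a-\bar b)/2$ and
\[
X^0=-\bar\tau\cosh\chi,\qquad X^3=\bar\tau\sinh\chi,\qquad X^1+iX^2=\bar re^{i\phi}.
\]
We use these coordinates on $\{b\ge4\}\cup\{a>a_*,\ b>-5\}$, with $a_*$ a large constant. Then
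\begin{equation}\label{asym}
g=e^{2p_0}(-d\bar\tau^2+d\bar r^2)+e^{2p_1}\bar r^2d\phi^2+e^{2p_2}\bar\tau^2d\chi^2 ,
\end{equation}
where $p_0=\lambda-\lambda_\infty$, $p_1=\psi+\ln(r/\bar r)$ and $p_2=-\psi+\ln(\tau/\bar\tau)$. The $p_i$ vanish for $b\ge4$. Each $ap_i$ is smooth in $(1/a,\bar b)$ up to $1/a=0$, and so is
\begin{equation}\label{trace}
a^2(p_1+p_2)=a^2\ln\frac{a^2-b^2}{a^2-\bar b^2}.
\end{equation}
In particular, the Cartesian components of $g-\eta$ are $O(1/a)$ wherever $\chi$ is bounded.

We next show that the past of the core meets the wave only at bounded $\chi$. Along a past-directed causal curve from $S_1$, both $a$ and $b$ are nondecreasing. Thus $a\ge\sqrt5$, $b\ge-3$, and $\tau$ has a positive lower bound. As long as $b\le4$, the functions $\psi$ and $\lambda$ are bounded and $\tau\ge a/C$. Therefore
\[
|d\chi|\le\frac Ca\sqrt{da\,db}\le C\Big(\frac{da}{a^2}+db\Big).
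\]
It follows that $|\chi|\le\chi_1$ on $J^-(S_1)\cap\{b\le4\}$, for some constant $\chi_1$.

Set $c=e^{-\chi_1}$, $b_0=\bar b(-3)$ and $r_1=1+|b_0|$. Let $\mathcal P$ be the Minkowski causal past of the disk $\{X^0=-c,\ X^3=0,\ \bar r\le r_1\}$. This convex set is given by $X^0\le-c$ and
\begin{equation}\label{disk}
(\bar\tau-ce^{\chi})(\bar\tau-ce^{-\chi})\ge\max(\bar r-r_1,0)^2 .
\end{equation}
If $|\chi|\le\chi_1$, $\bar\tau\ge1$ and $\bar b\ge b_0$, the left side is at least $(\bar\tau-1)^2$, while $\bar r-r_1\le\bar\tau-1$. Such points lie in $\mathcal P$. A past-directed causal curve that has reached $b=4$ continues in Minkowski space and stays in $\mathcal P$. Hence $J^-(S_1)$ meets the slice $X^0=-N$ inside
\[
\mathcal C=\mathcal P\cap\{\bar b\ge b_0\}\cap\{X^0=-N\}.
\]

For large $N$ this set has three properties.
\begin{enumerate}
\item[(i)] It is convex, because $\bar b=\sqrt{N^2-(X^3)^2}-\bar r$ is concave. It contains the ball $|\X|\le N-4$ and lies in the ball $|\X|\le N+r_1$.
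\item[(ii)] On $\mathcal C\cap\{b\le4\}$ we have $|\chi|\le\chi_2$, with $\chi_2$ independent of $N$. Indeed, Eq.~\eqref{disk} and $\bar r\ge\bar\tau-4$ give $\bar\tau^2-2cN+c^2\ge\bar\tau^2-2(4+r_1)\bar\tau$. Hence $\cosh\chi=N/\bar\tau\le2(4+r_1)/c$.
\item[(iii)] The maximal development of any vacuum data that agree with the wave on $\mathcal C$ contains $D^+(S_0)$, inside $D^+(\mathcal C)$.
\end{enumerate}
To see (iii), note that $dX^0$ is timelike on $J^-(S_1)\cap\{a>a_*\}$, and that $J^-(S_1)\cap\{a\le2a_*\}$ is compact. Along a past-inextendible causal curve from $S_1$, $\tau\to\infty$ and so $X^0\to-\infty$. For large $N$ every such curve therefore crosses $X^0=-N$ exactly once, in $\mathcal C$. Thus the open past set $I^-(D^+(S_1))$ meets the slice in an acausal open subset of $\mathcal C$, whose domain of dependence contains $D^+(S_0)$.

\subsection{The asymptotically flat data}\label{A3}

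Put $\delta=1/N$ and divide all lengths by $N$, including $X^\alpha$, $\bar\tau$ and $\bar r$. We leave the phase $\bar b$ unscaled, so that now $\bar b=(\bar\tau-\bar r)/\delta$. The slice is $X^0=-1$.

\emph{Cutting off the wave.} Choose a smooth function $\vartheta(b,\chi)$, independent of $N$, that equals $1$ for $b\ge-4$, $|\chi|\le\chi_2+1$ and vanishes for $b\le-9/2$ or $|\chi|\ge\chi_2+2$. Near the slice, let $\tilde g=\eta+\vartheta(g-\eta)$, extended by $\eta$. By (ii), $\tilde g=g$ near $\mathcal C$. On the slice,
\begin{equation}\label{shell}
1-|\X|^2=(\bar\tau+\bar r)(\bar\tau-\bar r).
\end{equation}
So $\tilde g-\eta$ is supported there in a shell $\mathcal S=\{\,||\X|-1|\le C\delta\,\}$. On its support $\bar\tau$ and $\bar r$ are bounded away from zero. Equations~\eqref{asym} and~\eqref{trace} give
\begin{gather*}
\tilde g=\eta+\delta\,\Xi(X,\bar b)+\delta^2\,\Xi_2(X,\bar b,\delta),\\
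\Xi=c_0(-d\bar\tau^2+d\bar r^2)+c_1(\bar r^2d\phi^2-\bar\tau^2d\chi^2),
\end{gather*}
where $c_0$, $c_1$ and $\Xi_2$ are smooth in all their arguments. The null covector $\nu=d(\bar\tau-\bar r)$ satisfies
\begin{equation}\label{pol}
\nu^\alpha\Xi_{\alpha\sigma}=\tfrac12(\operatorname{tr}\Xi)\,\nu_\sigma .
\end{equation}
This is the polarization condition for high-frequency waves~\cite{CB}. It is algebraic, so the cutoff preserves it. With primes denoting $\partial_{\bar b}$, the term of order $\delta^{-1}$ in the Ricci tensor of $\tilde g$ is
\[
\frac1{2\delta}\Big(\nu^\sigma\nu_\alpha\Xi''_{\sigma\kappa}+\nu^\sigma\nu_\kappa\Xi''_{\sigma\alpha}
-\nu^\sigma\nu_\sigma\Xi''_{\alpha\kappa}-\nu_\alpha\nu_\kappa\operatorname{tr}\Xi''\Big)=0 .
\]
All other terms are bounded, and each further derivative costs a factor $\delta^{-1}$.

Let $v_0=(q_0-e,K_0)$ be the data induced by $\tilde g$, and let $\Phi$ be the constraint map. We have shown that $\Phi(v_0)=0$ on $\mathcal C$ and that, for every $i$,
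\begin{equation}\label{approx}
\delta^{-1}|\partial^i(q_0-e)|+|\partial^iK_0|+|\partial^i\Phi(v_0)|\le C\delta^{-i}\,\mathbf 1_{\mathcal S}.
\end{equation}

\emph{The linearized constraints.} For $v=(u,p)$ write $Dv=(\partial u,p)$. Then
\[
\Phi(v)=\mathcal Lv+\partial A(v)+B(v).
\]
Here $A$ is linear in $Dv$ and $B$ is quadratic in $Dv$. Their coefficients are smooth functions of $u$, and those of $A$ vanish at $u=0$. After the invertible substitutions $\hat u=u-(\operatorname{tr}u)e$ and $\hat p=p-(\operatorname{tr}p)e$, the linear part is $\mathcal Lv=(\partial_i\partial_j\hat u^{ij},\partial_i\hat p^{ij})$.

We invert $\mathcal L$ by the conic method of Mao and Tao~\cite{MT}. For a unit vector $n$, let $I_nf(\X)=\int_0^\infty \sigma f(\X-\sigma n)\,d\sigma$, so that $(n\cdot\partial)^2I_nf=f$. For compactly supported sources, $\mathcal Lv=(f,f^j)$ is solved by
\[
\hat u^{ij}=n^in^jI_nf,\qquad
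\hat p^{ij}=(n\cdot\partial)I_n(n^if^j+n^jf^i)-n^in^jI_n\partial_kf^k .
\]
Average over $n$ with a smooth density supported in a small cap. This gives convolution kernels that are supported in a narrow cone and smooth away from the origin. They are homogeneous of degree $-1$ for $u$ and $-2$ for $p$.

Choose finitely many smooth functions $\omega_J$, with small compact supports, whose sum is $1$ on $\frac12\le|\X|\le5$. Choose kernels $G_J$ whose cones point nearly radially outward on $\operatorname{supp}\omega_J$, so that each ray from this support, continued backward, meets $|\X|<\frac14$. Take $\omega\in C_c^\infty$ equal to $1$ on $|\X|\le5$, and set
\[
Gf=\omega\sum_JG_J*(\omega_Jf).
\]
A ray that has left the interior of the convex set $\mathcal C$ never returns to it. Hence, if $f$ vanishes in the interior of $\mathcal C$, so does $Gf$, and $\mathcal LGf=f$ on $|\X|<5$. The operator $G$ does not depend on $\delta$.

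\emph{The nonlinear correction.} Fix $s=m+3$ and define
\[
\|f\|_{s,k}=\sum_{|\alpha|\le s}\delta^{|\alpha|}\|\partial^\alpha f\|_{L^k(\mathbb R^3)},\qquad
\tn{v}=\|u\|_{s,6}+\|Dv\|_{s,6}.
\]
Sobolev's inequality, on balls of radius $1$ and $\delta$ respectively, gives
\begin{equation}\label{sob}
\|u\|_{s,\infty}\le C\tn v,\qquad \|Dv\|_{s-1,\infty}\le C\delta^{-1/2}\tn v .
\end{equation}
The Calder\'on--Zygmund theorem and Young's inequality, with $|\X|^{-2}\in L^{6/5}_{\rm loc}$, give
\begin{equation}\label{cz}
\tn{G(\partial A+B)}\le C\big(\|A\|_{s,6}+\|B\|_{s,3}\big).
\end{equation}
Equation~\eqref{approx} implies
\begin{equation}\label{small}
\tn{v_0}\le C\delta^{1/6},\qquad \|\Phi(v_0)\|_{L^1}+\tn{G\Phi(v_0)}\le C\delta .
\end{equation}
For the last bound, convolve $|\X|^{-2}$ with the area measure of a sphere of radius close to $1$. The result has only a logarithmic singularity, so it is bounded in $L^6_{\rm loc}$, uniformly in the radius. The radii in $\mathcal S$ fill an interval of length $O(\delta)$, and Minkowski's inequality gives the claim.

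Now consider the map
\begin{equation}\label{fix}
v\longmapsto-G\big[\Phi(v_0+v)-\mathcal Lv\big].
\end{equation}
In $A$ and $B$, estimate each factor $Dv$ or $Dv_0$ in $L^6$ and each metric factor in $L^\infty$. Equations~\eqref{sob}--\eqref{small} then show that the Lipschitz constant of this map on the ball $\tn v\le\varrho\ll1$ is at most $C(\delta^{1/6}+\varrho)$. The image of $0$ has norm $O(\delta)$. So for small $\delta$ there is a fixed point, and
\begin{equation}\label{corr}
\tn v+\|u\|_{s,\infty}\le C\delta,\qquad\|Dv\|_{s-1,\infty}\le C\delta^{1/2}.
\end{equation}
All iterates of $0$ vanish on $\mathcal C$. Hence $v=0$ on $\mathcal C$, and $\Phi(v_0+v)=0$ on $|\X|<5$.

Smoothness follows by a standard translation argument. Translate $v_0$, $\omega$ and the $\omega_J$ by a common vector. The map~\eqref{fix} is jointly smooth in this vector and in $v$, and its fixed point is the translate of $v$. By the implicit function theorem the translate depends smoothly on the vector, in the norm $\tn{\cdot}$. Thus $v\in C^\infty$.

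We need a better estimate away from the shell. Let $\Omega'\Subset\Omega$ be annuli in $\frac32<|\X|<5$, where $v_0=0$. Let $\mathcal E(\Omega)$ be the ordinary $W^{s,6}(\Omega)$ norm of $(u,Dv)$. Split the source in Eq.~\eqref{fix} with a cutoff that is supported in $\Omega$ and equals $1$ near $\overline{\Omega'}$. The kernels are smooth away from the origin, so the distant part contributes $O(\delta)$ to $\mathcal E(\Omega')$, by Eqs.~\eqref{small} and~\eqref{corr}. In $\Omega$ the source is $\partial A(v)+B(v)$, and $A$ and $B$ vanish to second order in $(u,Dv)$. Moser's inequality and Eq.~\eqref{corr} bound their $W^{s,6}(\Omega)$ norms by $C\delta^{1/2}\mathcal E(\Omega)$. Thus
\[
\mathcal E(\Omega')\le C\delta+C\delta^{1/2}\mathcal E(\Omega).
\]
Start from $\mathcal E\le C\delta^{1-s}$ and apply this inequality $2s$ times on nested annuli. The result is
\begin{equation}\label{ann}
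\|v\|_{H^s\times H^{s-1}(2<|\X|<4)}\le C\delta .
\end{equation}

\emph{The Schwarzschild end.} We use obstruction-free gluing, introduced by Czimek and Rodnianski~\cite{CR}, in the form proved by Mao, Oh and Tao (Theorem~1.7 of Ref.~\cite{MOT}, with $\Gamma=2$).

\begin{quote}
For $s>3/2$ there are $\epsilon_o,\mu_o,C_o>0$ with the following property. Let $v_{\rm in}$ and $v_{\rm out}$ be vacuum data on $1<|\X|<2$ and $32<|\X|<64$, with norms taken in $H^s\times H^{s-1}$. Let $\Delta E,\Delta\mathbf P,\Delta\mathbf C,\Delta\mathbf J$ be the outer minus the inner values of the linear ADM surface integrals for energy, momentum, center of mass and angular momentum, averaged over the annuli. Suppose that
\begin{gather*}
2|\Delta\mathbf P|<\Delta E<\epsilon_o^2,\qquad|\Delta\mathbf C|+|\Delta\mathbf J|<\mu_o\Delta E,\\
\|v_{\rm in}\|^2+\|v_{\rm out}\|^2<\mu_o\Delta E .
\end{gather*}
Then there are vacuum data on $1<|\X|<64$ that extend both and have squared norm less than $C_o\Delta E$.
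\end{quote}
Higher regularity of the two pieces is inherited by the glued data (Remark~1.9 there). We need this remark only to pass from $C^m$ to $C^\infty$ in the gluing region.

Apply the theorem with all radii doubled. Take our solution as $v_{\rm in}$, and isotropic Schwarzschild data of mass $M\delta$ as $v_{\rm out}$. By Eq.~\eqref{ann}, every inner charge is at most $C\delta$, with $C$ independent of $M$. The outer energy is a fixed positive multiple of $M\delta$, up to $O(M^2\delta^2)$, and the other outer charges vanish. The squared norms are $O((1+M^2)\delta^2)$. All hypotheses therefore hold if we first fix $M$ large and then take $\delta$ small.

We obtain vacuum data on $\mathbb R^3$. On $2<|\X|<128$ they differ from $(e,0)$ by $O(\delta^{1/2})$ in $C^{m+1}\times C^m$. Undoing the rescaling and using Eqs.~\eqref{approx} and~\eqref{corr} proves (a) and (b). The data agree with the wave on $\mathcal C$, so (i) and (iii) prove (d).

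\emph{Absence of trapped surfaces.} We remain in rescaled units and consider the spheres of constant $|\X|$, first in the metric $\tilde g$. In the shell the Christoffel symbols are
\[
\Gamma_{\alpha\sigma\kappa}=\tfrac12\big(\nu_\sigma\Xi'_{\alpha\kappa}+\nu_\kappa\Xi'_{\alpha\sigma}-\nu_\alpha\Xi'_{\sigma\kappa}\big)+O(\delta).
\]
They enter the mean curvature vector only through their trace in $\sigma,\kappa$ over the tangent plane of the sphere. By Eq.~\eqref{shell}, $\nu=O(\delta)$ on this plane. By Eq.~\eqref{pol}, $\Xi'$ has zero trace on every spacelike plane annihilated by $\nu$. So the mean curvature vector differs from its Minkowski value by $O(\delta)$.

The correction and the gluing change the data by $O(\delta^{1/2})$ in $C^1\times C^0$, and the spheres in the Schwarzschild end are mean-convex. Every sphere therefore has outward mean curvature greater than the absolute value of the tangential trace of $K$. Any closed surface touches one of these spheres from inside, at a point where $|\X|$ is largest. There it has the same tangent plane and at least the same mean curvature. This proves (c).

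\subsection{The closed null geodesics}\label{A4}

Let $\mathcal M$ be the maximal development, and let $\mathcal U$ be the region $|T|<\frac12$, $\rho<1$ of Misner space. Glue $\mathcal U$ to $\mathcal M$ along the open set $\mathcal U\cap\{T<0\}\subset D^+(S_0)$. The metric on the union is smooth and vacuum. We must show that the union is Hausdorff.

If it is not, some sequence $o_n$ in $\mathcal U\cap\{T<0\}$ converges in $\mathcal U$ to a point $o$ with $T=0$, and also converges in $\mathcal M$. Choose $o'\in\mathcal M$ in the timelike future of the second limit. Let $\Pi$ be the two-dimensional cylinder in $\mathcal U\cap\{T<0\}$ on which $x$ and $y$ take their values at $o$. Each point of $\Pi$ is joined to $o$ by a null segment along $\partial_T$, followed by an arc of the closed generator. This curve has a corner, so the point lies in the timelike past of $o$, and hence of $o_n$ for large $n$. The connecting timelike curves stay in $T<0$, since the null hypersurface $T=0$ can be crossed in only one direction. Therefore $\Pi$ lies in the compact subset $J^-(o')\cap J^+(\Sigma)$ of $\mathcal M$.

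It follows that a timelike geodesic of constant $\phi$ in $\Pi$ has a future endpoint in $\mathcal M$ as $t\to0$. By strong causality, this endpoint has a causally convex neighborhood contained in a convex normal neighborhood. Two points of such a neighborhood are joined by at most one timelike geodesic. But by Eq.~\eqref{misner}, two points of our geodesic with $|t_2|<e^{-\beta}|t_1|$ are joined by a second timelike geodesic, which winds once around $\Pi$. This is a contradiction.

No future-directed causal curve returns from $T\ge0$ to $\mathcal M$, so $\Sigma$ remains acausal in the extension. The circles at $T=0$ lie in the closure of $D^+(S_0)$. Being closed causal curves, they do not meet $D^+(\Sigma)$. Hence they lie in $H^+(S_0)\cap H^+(\Sigma)$. This proves (e) and completes the proof of Theorem~1.

\subsection{Curved cores}\label{A5}

\emph{Reduction to a perturbation of Misner space.} Let $\gamma$ be as in Theorem~2, with tangent $\xi=\partial_z$, so that $\nabla_\xi\xi=-\xi$. Its holonomy has eigenvalues $e^{\pm\beta}$ and is trivial on the screen, so it is a pure boost. Hence there is a periodic null frame $(\xi,n,e_1,e_2)$ with $g(\xi,n)=-1$, $\nabla_\xi n=n$ and $\nabla_\xi e_i=0$. In the Fermi coordinates $\exp(Tn+xe_1+ye_2)$ of Ref.~\cite{BFW}, Taylor expansion gives
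\[
g_{zz}=F-2T+O\big((|T|+\rho^2)^{3/2}\big),\qquad g_{zi}=O(|T|+\rho^2),
\]
where $F=-R_{zizj}x^ix^j$. The other components agree with Eq.~\eqref{core} on $\gamma$.

Substitute $(T,x,y)\to(\epsilon^2T,\epsilon x,\epsilon y)$ and divide the metric by $\epsilon^2$. As $\epsilon\to0$, the result converges smoothly on $|T|\le1$, $\rho\le3$ to the Penrose limit $g_F$~\cite{Penrose}. For a small tidal matrix and small $\epsilon$, we thus have a vacuum metric that is $C^{m'}$-close to Misner space. Define $S_0$ and $S_1$ as before. They are acausal in this neighborhood, because the spacelike hypersurface $T=-\frac12$ separates it.

Following the idea of Ref.~\cite{Ori05}, put $T'=T+\rho^2/4$. Then
\begin{align*}
|\nabla T|^2&=2T-F+O\big(\epsilon(|T|+\rho^2)\big),\\
|\nabla T'|^2&=2T-F+\rho^2/4+O\big(\epsilon(|T|+\rho^2)\big).
\end{align*}
We may assume $|F|\le\rho^2/10$. On the set $T'\le0$, $-\frac12\le T<0$ we have $\rho^2\le4|T|$, so both expressions are at most $-|T|/2$ for small $\epsilon$. Both $T$ and $T'$ therefore decrease along a past-inextendible causal curve that starts at $\rho=0$, $-\frac12<T<0$. Until it reaches $T=-\frac12$, the curve stays in a compact set on which $\nabla T$ is timelike. So it does reach $T=-\frac12$, at a point with $\rho^2<2$. Thus $\gamma$ lies in the closure of $D^+(S_0)$. As $\gamma$ is closed, it lies in $H^+(S_0)$.

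\emph{Inserting the core in the wave.} We use the local deformation theorem of Corvino and Schoen (Theorem~2 of Ref.~\cite{CS}), in the form uniform in the background given by Chru\'sciel and Delay (Sec.~5 of Ref.~\cite{CD}).

\begin{quote}
Let $\Omega$ be a bounded domain with smooth boundary. Suppose that the adjoint $D\Phi^*$ of the linearized constraint map has trivial kernel on $\Omega$ at a given smooth pair, not necessarily vacuum. Fix an integer $j$ and a compact subset of $\Omega$. Let $(q,K)$ be smooth and close to the given pair, and let $f$ be smooth, small and supported in the compact subset, both in a sufficiently high $C^k$ norm. Then $\Phi(q+u,K+p)=\Phi(q,K)+f$ has a smooth solution $(u,p)$ supported in $\overline\Omega$, which tends to zero in $C^j$ with $f$.
\end{quote}

Fix $N$. In the wave, $S_1$ lies on a graph $\tau=\mathrm{const}/r$ with $|d\tau/dr|<1$. Continue it to a spacelike graph $\tau(r)>0$ that is constant for small and for large $r$. This is a Cauchy surface $\Sigma_1$. Choose balls $\mathcal B\Subset\mathcal B'$ in $\Sigma_1$ such that the interior of $\mathcal B$ contains $S_1$ and the compact set $J^+(\mathcal C)\cap\Sigma_1$. Let $S'$ be the part $\rho\le5/2$ of $S_1$, and let $\Omega=\mathcal B'\setminus S'$, which is connected.

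The wave has Killing fields, so $D\Phi^*$ has a kernel. However, we need the constraints only on $\mathcal B$. Alter the data in $\mathcal B'\setminus\overline{\mathcal B}$ so that, on some small ball, $K=0$ and $q$ has nonconstant scalar curvature and no Killing field. On that ball an element of the kernel consists of a Killing field and a static potential. Both vanish, since a nonzero static potential forces constant scalar curvature~\cite{Corvino}. An element of the kernel that vanishes on an open set vanishes throughout a connected domain~\cite{CH}. So the kernel is now trivial on $\Omega$.

On $S_1$, interpolate between the data of the new core for $\rho\le2.6$ and those of the wave for $\rho\ge2.9$. The deformation theorem removes the small error that this creates. We obtain smooth vacuum data on $\mathcal B$ that equal the new core on $S'$. They are as close as we wish to the data of the wave, in any prescribed $C^j$ norm, if $m'$ is large and $\varepsilon$ and $\epsilon$ are small.

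Evolve these data to the past. By Cauchy stability~\cite{HE}, the solution $g'$ exists on a fixed neighborhood of the compact set $J^+(\mathcal C)\cap J^-(\Sigma_1)$, and it is as close as we wish to $g$ in $C^{s+3}$. For $g$, the past of $S'$ meets $X^0=-N$ in a compact subset of the interior of $\mathcal C$. By the limit curve theorem, the same holds for $g'$.

Add $g'-g$ to $\tilde g$, with a cutoff that equals $1$ near $\mathcal C$ and is supported in $|\X|<5N/4$. The resulting data $v_0$ still solve the constraints on $\mathcal C$. Since $N$ is fixed, we can make the change so small that Eq.~\eqref{small}, the pointwise size of $v_0$ and the estimate for the spheres all persist. Section~\ref{A3} then gives vacuum data on $\mathbb R^3$ with properties (b) and (c) and the same Schwarzschild end.

Their maximal development contains $S'$ as a compact acausal spacelike hypersurface, carrying the data of the new core. Such a hypersurface is part of a spacelike Cauchy surface~\cite{BeSa}. The development therefore contains $D^+(S_0)$, which proves Theorem~2.

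\subsection{The degenerate limit}\label{A6}

Here $t$ denotes the coordinate of Eq.~\eqref{xav}. The vacuum equations require $h=P(z)Q(z-2t)$~\cite{Xavier}. Put $T=\int_0^th(z,t')\,dt'$, which is periodic in $z$. Since $2h_z+h_t=2hP'/P$, the metric becomes
\[
-2\,dT\,dz+\Big[h(z,0)-f+\frac{2P'}{P}\,T\Big]dz^2+dx^2+dy^2 .
\]
This family appears in a footnote of Ref.~\cite{Ori05}. On the closed null geodesic $\gamma=\{T=x=y=0\}$ one has $\Gamma^z_{zz}=P'/P$, so its boost is $\oint(P'/P)\,dz$ up to sign.

If the boost vanishes, $P$ is periodic. Then $T\mapsto T+\sigma P(z)$ is a well-defined isometry near $\gamma$ for all small $\sigma$. For one sign of $\sigma$, it moves $\gamma$ to the past along the null lines tangent to $\partial_T$. The image $\gamma_\sigma$ is a closed null geodesic. It lies in $I^-(\gamma)$, because a null segment along $\partial_T$ followed by an arc of $\gamma$ has a corner.

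Suppose that $\gamma\subset H^+(S)$ for a closed acausal set $S$. A closed causal curve cannot meet $S$, so $\gamma\subset I^+(S)$. For small $\sigma$ we then have
\[
\gamma_\sigma\subset I^+(S)\cap I^-\big(\overline{D^+(S)}\big)=\operatorname{int}D^+(S).
\]
Followed indefinitely to the past, $\gamma_\sigma$ must therefore meet $S$, and it does so on every circuit. This contradicts the acausality of $S$ and proves Proposition~3.

\end{document}
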